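\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newcounter{num}[section]
\renewcommand{\thenum}{\arabic{section}.\arabic{num}}
\newcommand{\Head}[1]{\par\medskip\noindent\refstepcounter{num}\textbf{#1~\thenum.} }
\newcommand{\Proof}{\par\smallskip\noindent\textbf{Proof.} }
\newcommand{\Qed}{~$\Box$\par\medskip}
\newcommand{\nx}{{\mathfrak n}}
\newcommand{\ax}{{\mathfrak a}}
\newcommand{\gx}{{\mathfrak g}}
\newcommand{\rx}{{\mathfrak r}}
\newcommand{\vphi}{\varphi}
\newcommand{\VDp}{V_{D,\vphi}}
\newcommand{\XDp}{X_{D,\vphi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Coadjoint invariants of basic varieties\\ by elimination of columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of A.\,N.\,Panov's theorem on the fields of
coadjoint invariants of the basic cells and basic varieties of the
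unitriangular group. After an explicit triangular change of coordinates, a
dense open part of a basic cell is given by the vanishing of some coordinates,
and the orbits in it are given by fixing some others. The proof uses only
linear algebra and works over every infinite field.
\end{abstract}

\section{Introduction}

No classification of the coadjoint orbits of the unitriangular group $N$ is
known for matrices of arbitrary size. C.\,Andr\'e \cite{A1,A2} introduced a
coarser partition of the dual space $\nx^*$ of its Lie algebra, which became
the model for the theory of supercharacters \cite{DI}. The parts of this
partition are the basic varieties $\VDp$, indexed by a basic subset $D$ of
positive roots and a map $\vphi:D\to K^*$. Their union over all $\vphi$ is the
basic cell $V_D^\circ$.

A.\,N.\,Panov \cite{P} described the fields of invariants of these sets in
characteristic zero. He enlarges $D$ to a set $C(D)$ by filling a diagram with
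the symbols $\bullet,\otimes,+,-$. His theorem says that the field of
invariants of $V_D^\circ$ is freely generated by functions $F_\xi$,
$\xi\in C(D)$, and that for $\xi\in D$ certain minors can be taken as $F_\xi$.
For $\VDp$ the field is freely generated by $|C(D)|-|D|$ functions. Moreover,
$|C(D)|$ is the number of factors in a distinguished factorization of a
permutation $w_D$ into reflections. The case of quotients of $\nx$ by regular
ideals had been treated in \cite{P1,P2,P3}.

The proof in \cite{P}, the only one we know, splits off standard Poisson
algebras from a chain of localized Poisson algebras. A further double
induction identifies the resulting ideal with the determinantal ideal of the
cell.

In this paper we reprove these statements (Theorems \ref{cell} and
\ref{variety}, Corollary \ref{fact}) without Poisson algebras and without the
equations of the cell. We conjugate a matrix by one explicit unitriangular
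matrix for each column, and record the entries of that column just before the
conjugation. The recorded entries are coordinates on an open subset of
$\nx^*$. The coordinates marked $\bullet$ cut out the cell, those marked
$\otimes$ are the invariants, and those marked $+$ or $-$ run freely along the
orbits. The key fact is Lemma \ref{stab}: the group that remains to act after
each column is again the common stabilizer of two flags.

The diagram, the permutation $w_D$, and the link between the symbols and the
inversions of partial products of reflections are Panov's \cite{P,P1,P2}; we
prove what we need of them in Lemma \ref{comb}. Lemma \ref{red} rests on
Mackey's little group method, in the form given for coadjoint orbits by
J.\,H.\,Rawnsley \cite{R}. I.\,Pak and A.\,Soffer \cite{PS} count coadjoint
orbits of pattern groups by removing one row at a time. They reduce that row
to an antichain and also conjugate by matrices outside the group. In their
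setting the reduction need not lead to a pattern group again, whereas here it
always does. Our use of two flags was suggested by the descriptions of the
Robinson--Schensted correspondence in \cite{St,V}. No result of these papers
is used in the proofs.

\section{Basic subsets, diagrams and permutations}

Let $K$ be an infinite field, $N$ the group of upper unitriangular
$n\times n$ matrices over $K$, and $\nx$ the algebra of strictly upper
triangular matrices. We write $e_i$ for the standard basis vectors and
$E_{ij}$ for the matrix units. A strictly lower triangular matrix $X=(x_{ij})$
is identified with the form $X(a)=\mathrm{Tr}(Xa)$ on $\nx$. If $\pi$ denotes
the strictly lower triangular part of a matrix, the coadjoint action is
$$g\cdot X=\pi(gXg^{-1}),\qquad (g\cdot X)(a)=X(g^{-1}ag).$$

The positive roots, or \emph{places}, are the pairs $(i,j)$ with
$n\geq i>j\geq1$. We order them by reading the columns from left to right and
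each column from the bottom up. A set $D$ of places is \emph{basic} if it meets
each row and each column at most once; we call its elements \emph{rooks}. For
$\vphi:D\to K^*$ put $\XDp=\sum_{\xi\in D}\vphi(\xi)E_\xi$ and
$$\VDp=\{\pi(g\XDp\, g'):\ g,g'\in N\},\qquad
V_D^\circ=\bigcup_\vphi\VDp .$$
The Zariski closure $V_D$ of $V_D^\circ$ is the \emph{basic cone}.

Fix $D$. Let $d_t$ be the row of the rook in column $t$, and let $d_t=t$ if
there is none. Let $M(D)$ be the set of places $(i,t)$ such that $i>d_t$ and
row $i$ has no rook to the left of column $t$. The permutation $w_D$ is
defined recursively: $w_D(t)$ is the largest $q\in\{1,\ldots,n\}$ different
from $w_D(1),\ldots,w_D(t-1)$ with $(q,t)\notin M(D)$.

The diagram of \cite{P} is built as follows. Put $\bullet$ on $M(D)$, and
repeat the following \emph{step} until no place is empty. Put $\otimes$ on the
first empty place $(s,t)$. Then, for each $t<a<s$ such that $(a,t)$ and
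$(s,a)$ are both empty, put $+$ on $(a,t)$ and $-$ on $(s,a)$. The places
marked $\otimes$ form the set $C(D)=\{\xi_1,\ldots,\xi_c\}$, listed in order.

Let $r_{(s,t)}$ be the transposition of $s$ and $t$. Let $u_t$ be the product,
in this order, of the $r_\xi$ with $\xi\in C(D)$ in the columns $<t$. By
\emph{stage $t$} we mean the moment when exactly the steps belonging to these
columns have been made.

The following notation always refers to a fixed column $t$. Put
$$u=u_t,\qquad u'=u_{t+1},\qquad p_0=u(t),\qquad
J=\{i>t:\ p_0<u(i)\leq d_t\}.$$
For $j=1,2,\ldots$, as long as it is possible, define
\begin{equation}\label{rec}
s_j=\max\{i\in J:\ u(i)>p_{j-1}\},\qquad p_j=u(s_j).
\end{equation}
This gives $s_1>\cdots>s_k$ and $p_0<p_1<\cdots<p_k$, where $k\geq0$. Each of
the other $|J|-k$ elements $a$ of $J$ satisfies $p_{j-1}<u(a)<p_j$ for exactly
one $j$, and then $a<s_j$.

\Head{Lemma}\label{comb} For every $1\leq t\leq n$ the following hold.\\
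a) Let $i\geq t$. Then $u(i)<t$ if row $i$ has a rook to the left of column
$t$, and $u(i)=i$ otherwise.\\
b) At stage $t$, a place $(i,j)$ with $j\geq t$ is marked $-$ if and only if
$u(i)<u(j)$.\\
c) If column $t$ has a rook, it is $(s_k,t)$. Every other place $(s_j,t)$ has
a rook to its left.\\
d) In the finished diagram, $(i,t)$ is marked $\bullet$ if $u(i)>d_t$, and $-$
if $u(i)<p_0$. It is marked $\otimes$ if $i\in\{s_1,\ldots,s_k\}$, and $+$ for
the other $i\in J$.\\
e) We have $u'(t)=p_k$, $u'(s_j)=p_{j-1}$, and $u'=u$ elsewhere. On the set
$\{t+1,\ldots,n\}$ the permutation $u'$ has $|J|-k$ more inversions than $u$.

\Proof Items a) and b) are clear for $t=1$. Assuming them for $t$, we prove
c), d), e) for $t$ and a), b) for $t+1$.

By a), we have $p_0\leq t\leq d_t$, and $(i,t)\in M(D)$ if and only if
$u(i)>d_t$. So by b) the empty places of column $t$ at stage $t$ are those in
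the rows $J$. If $d_t>t$, then $u(d_t)=d_t$ is the largest value of $u$ on
$J$, so $s_k=p_k=d_t$. If $(s_j,t)$ has no rook to its left, then
$t<s_j=p_j\leq d_t$. Hence $d_t=s_k\geq s_j$, which forces $j=k$. This proves
c). In particular, row $s_j$ has no $\bullet$ to the right of column $t$.

Suppose that after $j-1$ steps in column $t$ its empty places are those in the
rows $i\in J$ with $u(i)>p_{j-1}$. The next $\otimes$ goes to $(s_j,t)$. To
the right of column $t$, row $s_j$ has not changed since stage $t$, so by b) a
place $(s_j,a)$ there is empty if and only if $u(a)<p_j$. The step therefore
marks $(a,t)$ and $(s_j,a)$ exactly for the $a\in J$ with $p_{j-1}<u(a)<p_j$.
It leaves empty the rows $i\in J$ with $u(i)>p_j$. Induction on $j$ gives d).

Thus $u'=u\,r_{(s_1,t)}\cdots r_{(s_k,t)}$, which has the values stated in e).
Since the value at $s_j$ drops from $p_j$ to $p_{j-1}$, the only pairs in
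$\{t+1,\ldots,n\}$ whose values change order are the $(s_j,a)$ with
$p_{j-1}<u(a)<p_j$. These $|J|-k$ pairs become inversions, and they are the
places just marked $-$. This proves e), and b) for $t+1$. Finally,
$p_0,\ldots,p_{k-1}\leq t$ by a) and c), which gives a) for $t+1$.\Qed

\Head{Corollary}\label{fact} The set $C(D)$ contains $D$, each of its other
places has a rook to its left, and $w_D=r_{\xi_1}\cdots r_{\xi_c}$.

\Proof The first two claims are c) and d). Let $w$ be the product. It agrees
with $u_t$ on $1,\ldots,t-1$, so the numbers different from
$w(1),\ldots,w(t-1)$ are the $u(i)$ with $i\geq t$. If such a number $q$
exceeds $d_t$, then $u(q)=q$ by a), and $(q,t)\in M(D)$ by d). If $q\leq d_t$,
then $(q,t)\notin M(D)$. So the rule defining $w_D$ selects the largest
$u(i)\leq d_t$ with $i\geq t$, which is $p_k=u'(t)=w(t)$.\Qed

\section{Coordinates attached to the diagram}

Call a vector $v=\sum_{i\in J}v_ie_i$ \emph{admissible} (for column $t$) if
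$v_{s_1},\ldots,v_{s_k}$ are nonzero. Define a matrix $h=h(v)$ by
\begin{equation}\label{h}
he_{s_j}=\frac1{v_{s_j}}\sum_{i\in J,\ u(i)>p_{j-1}}v_ie_i
\quad(1\leq j\leq k),\qquad he_i=e_i\ \mbox{ for all other } i.
\end{equation}
By (\ref{rec}), $h\in N$.

Given $X\in\nx^*$, put $X_1=X$, and for $t=1,\ldots,n-1$ put
\begin{equation}\label{alg}
y_{it}=(X_t)_{it}\quad(i>t),\qquad
h_t=h\Bigl(\sum_{i\in J}y_{it}e_i\Bigr),\qquad X_{t+1}=h_t^{-1}\cdot X_t .
\end{equation}
The process continues as long as the vectors that occur are admissible. Let
$\Omega$ be the set of $X$ for which all $n-1$ of them are. For $X\in\Omega$
let $Y=(y_{it})\in\nx^*$.

\Head{Lemma}\label{coord} The set $\Omega$ is open, and $X\mapsto Y$ is an
isomorphism of $\Omega$ onto
$\{Y\in\nx^*:\ y_\xi\neq0\mbox{ for all }\xi\in C(D)\}$. In each row, either
$X$ and $Y$ both vanish, or their leftmost nonzero entries have the same
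position and the same value.

\Proof The set $\Omega$ is defined by the successive nonvanishing of regular
functions, so it is open. Put $g=h_1\cdots h_{t-1}$. This matrix is a regular
function of the first $t-1$ columns of $Y$. As $g$ is unitriangular,
$$y_{it}=(g^{-1}Xg)_{it}=x_{it}+
\bigl(\mbox{a linear combination of entries of $X$ at earlier places}\bigr),$$
with coefficients depending only on $g$. For any $Y$ with all $y_\xi\neq0$
these equations can be solved successively for the $x_{it}$. This gives the
inverse morphism.

For the last claim it suffices to show, by induction on $t$, that if
$y_{ij}=0$ for all $j<t$, then $y_{it}=x_{it}$. By the induction hypothesis,
$x_{ij}=0$ for $j<t$. By (\ref{h}), row $i$ of each of $h_1,\ldots,h_{t-1}$ is
that of the identity matrix, and so is row $i$ of $g^{-1}$. Hence
$y_{it}=(Xg)_{it}=x_{it}$.\Qed

\section{Elimination of one column}

Consider the associative algebras and the groups
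$$\ax_t=\langle E_{ji}:\ t\leq j<i,\ u_t(j)<u_t(i)\rangle,\qquad A_t=1+\ax_t.$$
Write $X\sim_t\tilde X$ if $g\cdot X$ and $\tilde X$ agree on $\ax_t$ for some
$g\in A_t$. Since $\ax_1=\nx$ and $\ax_n=0$, the relation $\sim_1$ means lying
in the same coadjoint orbit, and $\sim_n$ always holds.

Fix $t<n$. Write $\ax_t=\rx\oplus\gx$, where the ideal $\rx$ is spanned by the
matrix units in row $t$ and the subalgebra $\gx$ by the others. Put $G=1+\gx$,
so that $A_t=(1+\rx)G$. In the space $U=\langle e_{t+1},\ldots,e_n\rangle$
consider the two flags
$$U_q=\langle e_i:\ i>t,\ u(i)\leq q\rangle,\qquad
U'_q=\langle e_i:\ i>t,\ u'(i)\leq q\rangle .$$
Their stabilizers in the unitriangular group of $U$ are $G$ and $A_{t+1}$,
respectively. The matrices $h(v)$ belong to this unitriangular group.

The group $G$ acts on $\bar U=U/U_{p_0}$. By Lemma \ref{comb}\,d), the
coordinates on $\bar U$ correspond to the places of column $t$ marked
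$\bullet$, $\otimes$ or $+$. We identify an admissible vector with its class
in $\bar U$. The admissible classes are then those that vanish at the places
$\bullet$ and do not vanish at any place $\otimes$.

\Head{Lemma}\label{stab} Let $v\in\bar U$ be admissible, $h=h(v)$, and
$\gx_v=\{a\in\gx:\ av=0\mbox{ in }\bar U\}$.\\
a) The orbit $Gv$ consists of the $\tilde v\in\bar U$ that agree with $v$ at
the places $\bullet$ and $\otimes$.\\
b) $\gx_v=h\,\ax_{t+1}h^{-1}$.\\
c) If $\tilde v\in Gv$ and $\tilde h=h(\tilde v)$, then
$\{g\in G:\ gv=\tilde v\}=\tilde hA_{t+1}h^{-1}$.

\Proof The space $\gx v$ is spanned by the vectors $E_{ai}v=v_ie_a$ with
$i\in J$, $t<a<i$ and $p_0<u(a)<u(i)$. Such an $a$ lies in $J$, and by
(\ref{rec}) it is none of the $s_j$. Conversely, each
$a\in J\setminus\{s_1,\ldots,s_k\}$ occurs with $i=s_j$ for some $j$, and
$v_{s_j}\neq0$. So $\gx v$ is spanned by the $|J|-k$ vectors $e_a$ at the
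places $+$. Since $Gv=v+\gx v$, this proves a).

Next we claim that
\begin{equation}\label{flag}
hU'_q=U_q\quad(q<p_0),\qquad hU'_q=U_q+Kv\quad(q\geq p_0).
\end{equation}
By Lemma \ref{comb}\,e), the space $U'_q$ is spanned by the vectors
$e_i\in U_q$ with $i\notin\{s_1,\ldots,s_k\}$, which $h$ fixes, and by the
$e_{s_j}$ with $p_{j-1}\leq q$. For the latter, (\ref{h}) gives
$v_{s_j}he_{s_j}\in v+U_{p_{j-1}}\subset v+U_q$. So the left sides of
(\ref{flag}) are contained in the right sides. The dimensions agree: if
$p_0\leq q<p_k$, then $\dim U'_q=\dim U_q+1$, and otherwise $U'_q=U_q$.

If $g\in G$ and $gv=\tilde v$ in $\bar U$, then (\ref{flag}) shows that $g$
maps $hU'_q$ onto $\tilde hU'_q$ for all $q$. Hence
\begin{equation}\label{trans}
\tilde h^{-1}gh\in A_{t+1}.
\end{equation}
For $\tilde v=v$ this says that $\gx_v\subset h\,\ax_{t+1}h^{-1}$. But
$$\dim\gx_v=\dim\gx-(|J|-k)=\dim\ax_{t+1},$$
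by the first paragraph and Lemma \ref{comb}\,e). This proves b). Finally, if
$g$ is one element of the set in c), then this set is
$g(1+\gx_v)=ghA_{t+1}h^{-1}$, and (\ref{trans}) gives c).\Qed

\Head{Lemma}\label{red} Let $X,\tilde X\in\nx^*$, and let $v,\tilde v\in\bar U$
be the classes of their $t$th columns. Suppose that $v$ is admissible. Then
$X\sim_t\tilde X$ if and only if
$$\tilde v\in Gv\qquad\mbox{and}\qquad
h(v)^{-1}\cdot X\ \sim_{t+1}\ h(\tilde v)^{-1}\cdot\tilde X .$$

\Proof Identify $\rx$ with the dual space of $\bar U$ by the rule
$bz=b(z)e_t$ for $b\in\rx$, $z\in U$. Then $X(b)=b(v)$. So the restriction of
$X$ to $\rx$ is the vector $v$, and that of $g\cdot X$ is $gv$ for $g\in G$.

Since $\ax_t\rx=0$, the element $1+b\in1+\rx$ does not change $v$, and
$$\bigl((1+b)\cdot X\bigr)(a)=X(a-ba)=X(a)-b(av)\qquad(a\in\gx).$$
As $b$ varies, $a\mapsto b(av)$ runs through all forms on $\gx$ that vanish on
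$\gx_v$. Thus two forms on $\ax_t$ are conjugate under $1+\rx$ if and only if
they have the same vector $v$ and agree on $\gx_v$. (Admissibility has not
been used so far.)

Hence $X\sim_t\tilde X$ if and only if there is $g\in G$ such that
$gv=\tilde v$ and $g\cdot X$ agrees with $\tilde X$ on $\gx_{\tilde v}$. Let
$\tilde v\in Gv$, $h=h(v)$ and $\tilde h=h(\tilde v)$. By Lemma \ref{stab},
the elements $g$ with $gv=\tilde v$ are the $\tilde hg'h^{-1}$ with
$g'\in A_{t+1}$, and $\gx_{\tilde v}=\tilde h\,\ax_{t+1}\tilde h^{-1}$. The
condition on $g$ therefore says that $g'\cdot(h^{-1}\cdot X)$ agrees with
$\tilde h^{-1}\cdot\tilde X$ on $\ax_{t+1}$.\Qed

\section{Orbits and fields of invariants}

Put
$$Z=\{X\in\Omega:\ y_\eta=0\mbox{ for }\eta\in M(D)\},\qquad
Z_\vphi=\{X\in Z:\ y_\xi=\vphi(\xi)\mbox{ for }\xi\in D\}.$$
Let $m$ be the number of places marked $+$ or $-$. By Lemma \ref{coord}, the
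coordinates $y$ identify
\begin{equation}\label{prod}
Z\cong(K^*)^{C(D)}\times K^m,\qquad
Z_\vphi\cong(K^*)^{C(D)\setminus D}\times K^m .
\end{equation}

\Head{Proposition}\label{orb}
a) The sets $Z$ and $Z_\vphi$ are $N$-stable, and the orbits in them are the
fibres of the projections to the first factors in (\ref{prod}).\\
b) The set $Z_\vphi$ is open and dense in $\VDp$. The set $Z$ is open and
dense in $V_D^\circ$ and in $V_D$.

\Proof a) Let $X\in Z$ and $\tilde X\in\nx^*$, and apply (\ref{alg}) to both.
Suppose that $\tilde X_t$ is defined. By Lemmas \ref{red} and
\ref{stab}\,a), the relation $X_t\sim_t\tilde X_t$ is equivalent to the
following: $\tilde y$ agrees with $y$ at the places $\bullet$ and $\otimes$ of
column $t$ (so that $\tilde X_{t+1}$ is defined), and
$X_{t+1}\sim_{t+1}\tilde X_{t+1}$. Taking $t=1,\ldots,n-1$, we see that
$\tilde X\in N\cdot X$ if and only if $\tilde X\in Z$ and $\tilde y_\xi=y_\xi$
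for all $\xi\in C(D)$.

b) Let $L=\{\pi(\XDp\, g):\ g\in N\}$, so that $\VDp=N\cdot L$. The set $L$ is
the affine space of matrices with the entry $\vphi(\xi)$ at each rook $\xi$,
arbitrary entries at the places to the right of the rooks, and zeros
elsewhere. By Lemma \ref{coord}, a point $X\in\Omega$ lies in $L$ if and only
if $Y$ does.

The matrices in $L$ vanish on $M(D)$, so $L\cap\Omega\subset Z_\vphi$.
Conversely, by a), each orbit in $Z_\vphi$ contains a point whose matrix $Y$
is supported on $C(D)$, and this $Y$ lies in $L$ by Corollary \ref{fact}.
Hence $Z_\vphi=N\cdot(L\cap\Omega)$. In particular, the open subset
$L\cap\Omega$ of $L$ is nonempty, and therefore dense. So $Z_\vphi$ is a dense
subset of $\VDp$, and $Z=\bigcup_\vphi Z_\vphi$ is a dense subset of
$V_D^\circ$. Both sets are closed in $\Omega$, whence
$Z_\vphi=\VDp\cap\Omega$ and $Z=V_D\cap\Omega$.\Qed

For $\xi=(i,j)\in D$, let $D_\xi$ be the set of rooks $(i',j')$ with
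$i'\geq i$ and $j'\leq j$. Let $P_\xi(X)$ be the minor of $X$ in the rows and
columns of these rooks. This is the minor $P_\xi$ of \cite{P}, because
$w_D(b)>b$ holds exactly when $(w_D(b),b)$ is a rook.

\Head{Theorem}\label{cell} Put $F_\xi=P_\xi$ for $\xi\in D$ and $F_\xi=y_\xi$
for $\xi\in C(D)\setminus D$. The functions $F_\xi$ are algebraically
independent on $V_D^\circ$, and
$$K(V_D^\circ)^N=K(V_D)^N=K(F_\xi:\ \xi\in C(D)).$$
So this field is purely transcendental over $K$ of degree $|C(D)|$, the number
of factors in the factorization of $w_D$ in Corollary \ref{fact}.

\Proof By Proposition \ref{orb}\,b) we may replace $V_D^\circ$ and $V_D$ by
$Z$. Write a point of (\ref{prod}) as $(y',y'')$, where
$y'=(y_\xi)_{\xi\in C(D)}$. By Proposition \ref{orb}\,a), the independent
coordinates $y'$ are invariant. If $f$ is an invariant rational function, then
its domain of definition is a union of orbits, and $f(y',y'')=f(y',0)$ there.
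Hence $K(Z)^N=K(y_\xi:\ \xi\in C(D))$.

It remains to bring in the minors. Let $X=\pi(g\XDp\, g')\in Z_\vphi$ and
$\xi=(i,j)\in D$. The block of $X$ in the rows $\geq i$ and columns $\leq j$ is
obtained from the same block of $\XDp$ by multiplication on both sides by
unitriangular matrices. The latter block is supported on $D_\xi$. So the
submatrices of $X$ and $\XDp$ in the rows and columns of $D_\xi$ also differ
by unitriangular factors, and
$$P_\xi(X)=P_\xi(\XDp)=\pm\prod_{\eta\in D_\xi}\vphi(\eta)
=\pm\prod_{\eta\in D_\xi}y_\eta ,$$
with a sign depending only on $D_\xi$. The other elements of $D_\xi$ precede
$\xi$. Thus the $y_\xi$, $\xi\in D$, can be expressed successively through the
$P_\xi$, and one family may be replaced by the other.\Qed

\Head{Theorem}\label{variety} For every $\vphi:D\to K^*$, the field
$K(\VDp)^N$ is freely generated by the functions $F_\xi$,
$\xi\in C(D)\setminus D$. So it is purely transcendental over $K$ of degree
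$|C(D)|-|D|$.

\Proof Apply the first paragraph of the preceding proof to $Z_\vphi$.\Qed

\section{Examples}

\Head{Example} Take $n=7$ and $D=\{(4,1),(5,2),(6,3),(7,5)\}$, the second
example of \cite{P}. Here $C(D)=D\cup\{(6,4),(7,6)\}$, and the entries
$x_\eta$ with $\eta\in M(D)$ vanish on $V_D$. We have $h_3=h_5=h_6=1$, and the
nontrivial columns of the other matrices are
$$h_1e_4=e_4+\frac{x_{21}e_2+x_{31}e_3}{x_{41}},\qquad
h_2e_5=e_5+\frac{y_{32}}{x_{52}}e_3,\qquad
h_4e_6=e_6+\frac{y_{54}}{y_{64}}e_5 .$$
On $Z$, formula (\ref{alg}) gives $y_\xi=x_\xi$ for $\xi\in D$, and
$$y_{54}=x_{54}+\frac{x_{52}x_{21}+x_{53}x_{31}}{x_{41}},\qquad
y_{64}=x_{64}+\frac{x_{63}x_{31}}{x_{41}},\qquad
y_{76}=x_{76}+\frac{x_{75}y_{54}}{y_{64}} .$$
The products $x_{41}y_{64}$ and $x_{41}y_{64}y_{76}$ are the polynomials that
\cite{P} attaches to the roots $(6,4)$ and $(7,6)$.

\Head{Example} A column may contain several symbols $\otimes$. Take $n=6$ and
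$D=\{(4,1),(6,2),(5,3)\}$. The diagram, with rows $2,\ldots,6$ and columns
$1,\ldots,5$, is
$$\begin{array}{ccccc}
+&&&&\\
+&+&&&\\
\otimes&-&-&&\\
\bullet&+&\otimes&\otimes&\\
\bullet&\otimes&-&\otimes&-
\end{array}$$
For $t=4$ we have $u=(4,6,5,1,3,2)$, $s_1=6$ and $s_2=5$. Put
$$z_i=x_{i4}+\frac{x_{i2}x_{21}+x_{i3}x_{31}}{x_{41}}\qquad(i=5,6).$$
The field of invariants of each $\VDp$ is freely generated by $y_{64}=z_6$ and
$y_{54}=z_5-x_{52}z_6/x_{62}$. For the cell one adds the minors $x_{41}$,
$x_{62}$ and $x_{52}x_{63}-x_{53}x_{62}$.

\end{document}
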